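\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbf{Z}}
\newcommand{\F}{\mathbf{F}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\SH}{\mathbf{SH}}
\newcommand{\LL}{\mathsf{L}}
\newcommand{\MGL}{\mathsf{MGL}}
\newcommand{\MU}{\mathsf{MU}}
\newcommand{\KGL}{\mathsf{KGL}}
\newcommand{\MZ}{\mathsf{M}\mathbf{Z}}
\newcommand{\K}{\mathsf{K}}
\newcommand{\EE}{\mathsf{E}}
\newcommand{\NN}{\mathsf{N}}
\newcommand{\PP}{\mathsf{P}}
\newcommand{\RR}{\mathsf{R}}
\newcommand{\YY}{\mathsf{Y}}
\newcommand{\Tor}{\mathsf{Tor}}

\title{{\bf Landweber filtrations and the type of a compact motivic spectrum}}
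\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that a compact motivic spectrum over a field which is acyclic for the algebraic Morava
$K$-theory $\K(n+1)$ is acyclic for $\K(n)$. This holds for every $n\geq 1$ and every prime $p$
different from the characteristic, and no cellularity is assumed.
For odd $p$, and for $p=2$ over quadratically closed fields, the ranks of the Morava $K$-groups are
nondecreasing in $n$ in each Chow degree.
Both results follow from a finite Landweber filtration on the algebraic cobordism groups of an
arbitrary compact spectrum, whose layers need not be finitely generated.
\end{abstract}

\tableofcontents

\section{Introduction}
Finite $p$-local spectra are sorted by their type.
This rests on a theorem of Ravenel \cite[Theorem 2.11]{ravenel}: the rank of the $n$th Morava
$K$-theory of a finite spectrum is a nondecreasing function of $n$.
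In particular, the heights at which the spectrum is acyclic form an initial segment.
The algebraic counterpart is Landweber's filtration theorem \cite{landweber2} for finitely presented
comodules over complex cobordism.
The purpose of this paper is to prove both theorems for arbitrary compact motivic spectra.
\vspace{0.1in}

Let $k$ be a field of exponential characteristic $e$, let $\SH(k)$ be its motivic stable homotopy
category, and let $p\neq e$ be a prime.
The algebraic Morava $K$-theories $\K(n)$ are obtained from the algebraic cobordism spectrum $\MGL$
by killing and inverting generators of the Lazard ring $\LL$, cf.~\cite{borghesi}.
In her study of thick ideals, Joachimi \cite[\S9]{joachimi} showed that $\K(n+1)$-acyclicity implies
$\K(n)$-acyclicity for finite \emph{cell} spectra over $\C$ at odd primes.
This leaves open the same question for general compact objects.
These include all smooth varieties, and they are rarely cellular.

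The difficulty is the lack of finite generation.
Ravenel compares the generic and the special fiber of a finitely generated module over
$\F_p[v_n,v_{n+1}^{\pm1}]$.
A module which is not finitely generated can be $v_n$-divisible, and then the comparison fails.
In the motivic setting even the mod $p$ Chow groups of a smooth complex projective variety can be
infinite \cite{totaro}.
Nevertheless the answer is affirmative, see Theorem \ref{type} and Corollary \ref{acyclic}.

\begin{theorem*}
Suppose $\EE$ is a compact object of $\SH(k)_{(p)}$ and $n\geq1$.
If $\K(n+1)_{**}\EE=0$, then $\K(n)_{**}\EE=0$.
If $\K(n+1)\wedge\EE=0$, then $\K(n)\wedge\EE=0$.
\end{theorem*}

For example, a map of smooth varieties which induces an isomorphism on $\K(n)^{**}$ for a single
$n\geq 1$ induces an isomorphism on algebraic $K$-theory with $\Z/p$-coefficients.

The numerical form of the theorem holds one Chow degree at a time.
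For a homology theory $\mathsf{A}$ and an integer $c$ we write
\[
\mathsf{A}_{[c]}\EE=\bigoplus_{i\in\Z}\mathsf{A}_{2i+c,i}\EE .
\]
The following is Theorem \ref{rank}.

\begin{theorem*}
Suppose $p$ is odd or every element of $k$ is a square.
For $\EE$ as above, let $d_n^c(\EE)$ be the possibly infinite rank of $\K(n)_{[c]}\EE$ over
$\F_p[v_n^{\pm1}]$. Then
\[
d_1^c(\EE)\leq d_2^c(\EE)\leq d_3^c(\EE)\leq\cdots,
\]
and for large $n$ the rank $d_n^c(\EE)$ is the dimension of the mod $p$ motivic homology of $\EE$ in
Chow degree $c$.
\end{theorem*}

Both results come from a description of algebraic cobordism as a module over $\LL$.
Let $I(p,n)=(p,v_1,\ldots,v_{n-1})$ denote the usual invariant prime ideals.
For the next statement see Theorem \ref{motivic}.

\begin{theorem*}
Suppose $\EE$ is a compact object of $\SH(k)[1/e]$ and $c\in\Z$.
Then $\MGL_{[c]}\EE$ has a finite filtration, stable under the Landweber--Novikov operations, in
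which each quotient is a shift of
\[
A\otimes_\Z\LL\qquad\text{or}\qquad V\otimes_{\F_p}\LL/I(p,n)
\]
for an abelian group $A$, or for a prime $p$, an integer $n\geq1$ and an $\F_p$-vector space $V$.
\end{theorem*}

Thus all the infinite generation is confined to the multiplicities $A$ and $V$.
\vspace{0.1in}

The closest earlier results concern the Levine--Morel cobordism $\Omega^*(X)$ of a smooth variety in
characteristic zero, which is the case $c=0$ for the dual of $X$.
Vishik \cite{vishik} proved that its relations lie in positive codimension.
Sechin \cite{sechin} proved that the quotients of its topological filtration are unions of finitely
presented modules with Landweber filtrations, and deduced Vishik's syzygies conjecture.
Those proofs use Vishik's symmetric operations, and they give explicit degree bounds which our method
does not.
Our filtration, on the other hand, is a finite filtration of the whole module.
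It exists in every Chow degree, for every compact spectrum, and in every characteristic once $e$ is
inverted.
We also mention that Vishik \cite{torsion} has attached a chromatic level to torsion Chow motives,
and that Du and Vishik \cite{du-vishik} have constructed points of the Balmer spectrum of $\SH(k)$
from isotropic Morava $K$-theories.

The proof uses only stable operations.
By work of Naumann, Spitzweck and {\O}stv{\ae}r \cite{NSO}, each $\MGL_{[c]}\EE$ is a comodule over
the topological Hopf algebroid $(\MU_*,\MU_*\MU)$.
Our main algebraic result, Theorem \ref{algebra}, says that Landweber's theorem needs only a bound on
the \emph{degrees} of the generators and relations of a comodule, and no bound on their number.
It follows that a bound on the degrees of $\Tor_0^\LL(M,\Z)$ and $\Tor_1^\LL(M,\Z)$ propagates to all
higher $\Tor$-groups, which is false for general $\LL$-modules.
The Hopkins--Morel--Hoyois theorem \cite{hoyois} gives a spectral sequence from these $\Tor$-groups
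to motivic homology.
It bounds $\Tor_0$ and $\Tor_1$ in Chow degree $c$ in terms of the higher $\Tor$-groups in smaller
Chow degrees, so the two facts combine into an induction on $c$.

We make no assertion at the prime $p=e$ or at height $n=0$.
At $p=2$ the acyclicity theorem holds over every field of characteristic different from $2$, but we
prove the rank inequality only under the stated hypothesis on $k$.

\section{Preliminaries on comodules}
\label{prelim}
Let $(\LL,\Gamma)$ be the Hopf algebroid $(\MU_*,\MU_*\MU)$ with all degrees divided by two.
Modules and comodules are graded.
In this section and the next they are also assumed to be bounded below.

Fix generators $\LL=\Z[a_1,a_2,\ldots]$ with $\deg a_i=i$, chosen so that the Chern numbers of
$a_{p^n-1}$ are divisible by $p$ for every prime $p$ and every $n\geq1$.
Such generators are called adequate in \cite{hoyois}.
When the prime $p$ is understood, we put
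\[
v_0=p,\qquad v_n=a_{p^n-1},\qquad I_n=I(p,n)=(v_0,\ldots,v_{n-1}).
\]

The coaction on a comodule $M$ is encoded by the Landweber--Novikov operations
$s_\alpha\colon M_i\to M_{i-|\alpha|}$, which are indexed by partitions $\alpha$ and satisfy the
Cartan formula.
A submodule is a subcomodule if and only if it is stable under these operations.
An element is primitive if it is killed by all $s_\alpha$ with $|\alpha|>0$.
In particular, the elements of lowest degree in a comodule are primitive.
We need two classical facts.
\begin{itemize}
\item[(L1)] The ideal $I_n$ is a subcomodule of $\LL$.
For $n\geq1$ the primitive elements of $\LL/I_n$ form the subring $\F_p[v_n]$.
See \cite{landweber1} or \cite[Theorem 3.3.6]{orange}.
\item[(L2)] Let $\lambda$ run through a basis of $\LL_j$ and $\alpha$ through the partitions of $j$.
The square integer matrix $(s_\alpha(\lambda))$ has nonzero determinant.
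This is the theorem of Milnor and Novikov that Chern numbers detect complex cobordism classes.
\end{itemize}

Write $T_s(M)=\Tor_s^\LL(M,\Z)$.
We call a graded group \emph{bounded} if it is concentrated in finitely many degrees.

\begin{definition}
A module $M$ is \emph{boundedly generated} if $T_0(M)$ is bounded.
It is \emph{boundedly presented} if $T_0(M)$ and $T_1(M)$ are bounded.
\end{definition}

By the graded Nakayama lemma, these conditions say that the generators, respectively the generators
and relations, can be chosen in a finite range of degrees.
Their number is arbitrary.
The long exact sequence for $T_*$ gives the following.

\begin{lemma}
\label{sequence}
Let $0\to M'\to M\to M''\to0$ be exact, with $M$ boundedly presented.
\begin{itemize}
\item[(i)] $M'$ is boundedly generated if and only if $M''$ is boundedly presented.
\item[(ii)] If $T_1(M'')$ and $T_2(M'')$ are bounded, then $M'$ is boundedly presented.
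\end{itemize}
\end{lemma}

We say that $M$ has \emph{level} $\leq N$ if, as a module,
\[
M\cong M^0\otimes_\Z\Z[a_{N+1},a_{N+2},\ldots]
\]
for a graded $\Z[a_1,\ldots,a_N]$-module $M^0$.
Let $M^{<d}$ be the submodule of $M$ generated by the elements of degree less than $d$.
If $M$ is a comodule, then $M^{<d}$ is a subcomodule by the Cartan formula.

\begin{lemma}
\label{level}
Every boundedly presented module has level $\leq N$ for some $N$.
If $M$ has level $\leq N$, then $a_i$ acts injectively on $M$ for $i>N$, and the following modules
have level $\leq N$:
\begin{itemize}
\item[(i)] $M^{<d}$ and $M/M^{<d}$, for every $d$;
\item[(ii)] $xM$ and $M/xM$, for homogeneous $x\in\Z[a_1,\ldots,a_N]$;
\item[(iii)] every submodule generated by elements of the lowest degree of $M$.
\end{itemize}
\end{lemma}
\begin{proof}
A boundedly presented module has a presentation matrix whose entries have degree at most some $N$.
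These entries lie in $\Z[a_1,\ldots,a_N]$, which proves the first claim.
The injectivity of $a_i$ is clear.
Each submodule in (i)--(iii) is generated by a submodule of $M^0$, and extension of scalars from
$\Z[a_1,\ldots,a_N]$ to $\LL$ is exact.
\end{proof}

\begin{definition}
A comodule is \emph{elementary} if it is a shift of $A\otimes_\Z\LL$ for an abelian group $A$, or of
$V\otimes_{\F_p}\LL/I(p,n)$ for an $\F_p$-vector space $V$ and $1\leq n<\infty$.
Here $A$ and $V$ consist of primitive elements of degree zero.
A comodule is \emph{tame} if it has a finite filtration by subcomodules with elementary quotients.
We refer to these quotients as layers.
\end{definition}

\begin{lemma}
\label{tametor}
If $M$ is tame, then $\bigoplus_sT_s(M)$ is bounded.
\end{lemma}
\begin{proof}
We have $T_*(A\otimes\LL)=A$.
The Koszul complex shows that $T_*(V\otimes\LL/I_n)$ is the tensor product of $V$ with an exterior
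algebra on $n-1$ generators.
Now use the long exact sequence.
\end{proof}

Lemmas \ref{sequence}(ii) and \ref{tametor} will be used repeatedly in the following form:
\begin{equation}
\label{kernel}
\begin{gathered}
\text{the kernel of a surjection from a boundedly presented}\\
\text{comodule onto a tame comodule is boundedly presented.}
\end{gathered}
\end{equation}

\section{The filtration theorem}
We begin with a reduction to comodules generated in a single degree.

\begin{lemma}
\label{reduction}
Let $\mathcal C$ be a class of comodules which is closed under passage from $M$ to $M^{<d}$ and to
$M/M^{<d}$.
Suppose every boundedly presented member of $\mathcal C$ generated in a single degree is tame.
Then every boundedly presented member of $\mathcal C$ is tame.
\end{lemma}
\begin{proof}
Let $M\in\mathcal C$ be boundedly presented and generated in degrees $\leq d$.
The quotient $M/M^{<d}$ is generated in degree $d$, and it is boundedly presented by
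Lemma \ref{sequence}(i).
So it is tame, and $M^{<d}$ is boundedly presented by (\ref{kernel}).
Repeat the argument with $M^{<d}$, which is generated in degrees $\leq d-1$.
The process stops because $M$ is bounded below.
\end{proof}

The next lemma is the source of all uniformity in the paper.
It says that a relation of bounded degree among primitive elements forces them to be $v_n$-torsion of
bounded exponent.
By the coefficients of an element of $W\otimes\LL/I_n$ we mean its coefficients in $W$ with respect
to the monomial basis of $\LL/I_n$.

\begin{lemma}
\label{relation}
Let $n\geq1$, let $W$ be a finite dimensional $\F_p$-vector space, and let
$C\subseteq W\otimes\LL/I_n$ be a subcomodule.
Suppose $C$ contains a homogeneous element $r$ of degree at most $D$ whose coefficients span $W$.
Then $u\otimes v_n^{D\dim W}\in C$ for every $u\in W$.
\end{lemma}
\begin{proof}
We use induction on $\dim W$, the case $W=0$ being trivial.
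If $W\neq0$, then $r\neq0$.
A nonzero element of lowest degree in $C$ is primitive and has degree at most $D$.
By (L1) it has the form $w\otimes v_n^j$ with $w\neq0$ and $j\leq D$.
Hence $w\otimes v_n^D\lambda\in C$ for every $\lambda\in\LL$.

The image of $C$ in $(W/\F_pw)\otimes\LL/I_n$ satisfies the hypothesis of the lemma.
By induction, for every $u\in W$ there is a $\lambda\in\LL$ such that
\[
u\otimes v_n^{D(\dim W-1)}+w\otimes\lambda\in C.
\]
Multiply this element by $v_n^D$.
\end{proof}

\begin{proposition}
\label{modp}
A boundedly presented comodule which is killed by a prime $p$ is tame.
\end{proposition}
\begin{proof}
Fix $N$, and let $\mathcal C_n$ be the class of comodules of level $\leq N$ which are killed by $I_n$.
We show by descending induction on $n\geq1$ that every boundedly presented member of $\mathcal C_n$
is tame.
In view of Lemma \ref{level}, the case $n=1$ for all $N$ is the proposition.

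If $\deg v_{n-1}>N$, then $v_{n-1}$ is both zero and injective on each member of $\mathcal C_n$.
So all members are zero, and the induction starts.
Assume the claim for $\mathcal C_{n+1}$, and let $M\in\mathcal C_n$ be boundedly presented.
By (L1), multiplication by $v_n$ on $M$ commutes with the operations $s_\alpha$.

\emph{Step 1: the case where $v_n^tM=0$ for some $t$.}
If $\deg v_n>N$ or $t=0$, then $M=0$.
Otherwise $M/v_nM$ lies in $\mathcal C_{n+1}$ by Lemma \ref{level}(ii), and it is boundedly presented
by Lemma \ref{sequence}(i).
So it is tame.
By (\ref{kernel}), $v_nM$ is a boundedly presented member of $\mathcal C_n$, and it is killed by
$v_n^{t-1}$.
Induction on $t$ shows that $M$ is tame.

\emph{Step 2: the general case.}
By Lemmas \ref{level}(i) and \ref{reduction} we may assume that $M$ is generated in a single degree,
say in degree zero.
Then $V=M_0$ consists of primitive elements, and there is an exact sequence of comodules
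\[
0\longrightarrow R\longrightarrow V\otimes\LL/I_n\longrightarrow M\longrightarrow0 .
\]
By Lemma \ref{sequence}(i), $R$ is generated by homogeneous elements $r$ of degree at most some $D$.
Let $W_r\subseteq V$ be the span of the coefficients of such a generator $r$.
Its dimension is at most the rank $\rho$ of $\LL_D$.
Lemma \ref{relation}, applied to $R\cap(W_r\otimes\LL/I_n)$, gives
\[
W_r\otimes v_n^{D\rho}\subseteq R .
\]
The exponent does not depend on $r$.

Put $V'=\sum_rW_r$, so that $R\subseteq V'\otimes\LL/I_n$.
The subcomodule $M'\subseteq M$ generated by $V'$ is killed by $v_n^{D\rho}$, and
\[
M/M'\cong(V/V')\otimes\LL/I_n
\]
is elementary.
So $M'$ is boundedly presented by (\ref{kernel}), and it lies in $\mathcal C_n$ by
Lemma \ref{level}(iii).
By Step 1 it is tame, and hence so is $M$.
\end{proof}

\begin{theorem}
\label{algebra}
A bounded below $(\LL,\Gamma)$-comodule is tame if and only if it is boundedly presented as an
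$\LL$-module.
\end{theorem}
\begin{proof}
One implication is Lemma \ref{tametor}.
For the other, let $M$ be boundedly presented.

Suppose first that $mM=0$ for an integer $m\geq1$.
If $m>1$, choose a prime $p$ dividing $m$.
Then $M/pM$ is tame by Lemma \ref{sequence}(i) and Proposition \ref{modp}.
The comodule $pM$ is boundedly presented by (\ref{kernel}) and is killed by $m/p$.
So $M$ is tame by induction on $m$.

In general, Lemma \ref{reduction} lets us assume that $M=(A\otimes\LL)/R$ with $A=M_0$.
Then $R_0=0$, and $R$ is generated in degrees at most some $D$.
Let $m\geq 1$ be a common multiple of the determinants in (L2) for $j\leq D$.
Consider an element $r=\sum_\lambda x_\lambda\otimes\lambda$ of $R_j$ with $j\leq D$, where $\lambda$
runs through a basis of $\LL_j$.
For every partition $\alpha$ of $j$ we have
\[
\sum_\lambda s_\alpha(\lambda)\,x_\lambda=s_\alpha(r)\in R_0=0 .
\]
By Cramer's rule each $x_\lambda$ lies in the $m$-torsion subgroup $A[m]$.
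Hence $R\subseteq A[m]\otimes\LL$.

The subcomodule $M'=(A[m]\otimes\LL)/R$ is killed by $m$, and $M/M'\cong(A/A[m])\otimes\LL$ is
elementary.
By (\ref{kernel}) and the first case, $M'$ is tame.
Therefore $M$ is tame.
\end{proof}

\begin{remark}
The theorem implies that a boundedly presented comodule has bounded $T_2$.
This fails for modules.
Let $M(r)$ be the cokernel of the $r\times(r+1)$ matrix over $\LL$ with $a_1^2$ on the diagonal,
$a_2$ just above it, and zeros elsewhere.
Its generators have degree $0$ and its relations have degree $2$.
The kernel of the matrix is generated by the vector of signed maximal minors, so $T_2(M(r))$ is
nonzero in degree $2r+2$.
Thus $\bigoplus_rM(r)$ is boundedly presented and has unbounded $T_2$.
\end{remark}

\section{Conventions on motivic spectra}
\label{conventions}
Let $k$ be a field of exponential characteristic $e$, and let $\Lambda$ be a subring of the rational
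numbers containing $1/e$.
The compact objects of $\SH(k)_\Lambda$ form the thick subcategory generated by the bigraded
suspensions of smooth $k$-varieties.
For a motivic spectrum $\EE$ we put
\[
\pi_{[c]}\EE=\bigoplus_i\pi_{2i+c,i}\EE
\]
and grade this group by $i$.
The integer $c$ is the Chow degree, as in \cite{BKWX}.
Thus $\MGL_{[c]}\EE=\pi_{[c]}(\MGL\wedge\EE)$.
The motivic Eilenberg--MacLane spectrum is denoted by $\MZ$.

We work with highly structured modules over the commutative ring spectrum $\MGL$.
For such a module $\NN$ and $x\in\LL_d$, let $\NN/x$ be the cofiber of
$x\colon\Sigma^{2d,d}\NN\to\NN$.
There are exact sequences
\begin{equation}
\label{cone}
0\longrightarrow(\pi_{[c]}\NN)/x\longrightarrow\pi_{[c]}(\NN/x)
\longrightarrow\ker\bigl(x\mid\pi_{[c-1]}\NN\bigr)\longrightarrow0,
\end{equation}
where the second map lowers the degree by $d$.
For a sequence $J=(x_1,x_2,\ldots)$ of homogeneous elements, $\NN/J$ is the colimit over $r$ of
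\[
\NN\wedge_\MGL\MGL/x_1\wedge_\MGL\cdots\wedge_\MGL\MGL/x_r .
\]
It does not depend on the order of the sequence.

We call $J$ regular on a module $M$ if each $x_r$ is injective on $M/(x_1,\ldots,x_{r-1})M$; the zero
module is allowed.
This property passes to extensions and to direct summands, and reduction modulo $J$ preserves short
exact sequences of modules which have it.
Two consequences of (\ref{cone}) are:
\begin{itemize}
\item[(Q1)] If $\pi_{[c']}\NN=0$ for all $c'<c$, then the same holds for $\NN/J$, and
$\pi_{[c]}(\NN/J)=(\pi_{[c]}\NN)/J$.
\item[(Q2)] If $J$ is regular on $\pi_{[c]}\NN$ for every $c$, then
$\pi_{[c]}(\NN/J)=(\pi_{[c]}\NN)/J$ for every $c$.
\end{itemize}

We use the following results from motivic homotopy theory.
\begin{itemize}
\item[(M1)] The orientation of $\MGL$ gives a map of Hopf algebroids from $(\LL,\Gamma)$ to
$(\pi_{[0]}\MGL,\MGL_{[0]}\MGL)$, and $\MGL_{[0]}\MGL$ is obtained from $\Gamma$ by base change along
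either unit.
Consequently $\MGL_{[c]}\EE$ is an $(\LL,\Gamma)$-comodule for every motivic spectrum $\EE$.
See \cite[Corollaries 6.3 and 6.7, Lemma 6.4, Proposition 6.8]{NSO}.
\item[(M2)] After inverting $e$ there are isomorphisms $\MGL/(a_1,a_2,\ldots)\cong\MZ$ and
$\LL\cong\pi_{[0]}\MGL$. See \cite[Theorem 7.12, Proposition 8.2]{hoyois}.
\item[(M3)] Let $X$ be smooth of dimension at most $d$.
Then $\MZ^{a,b}(X)=0$ if $b<0$, $a>2b$ or $a>b+d$, see \cite{MVW}.
By the slice spectral sequence \cite[\S8]{hoyois} it follows that $\MGL^{a,b}(X)[1/e]=0$ if $a>2b$ or
$a>b+d$.
\item[(M4)] Compact objects of $\SH(k)[1/e]$ are strongly dualizable.
This is due to Riou for perfect fields; see \cite[Theorem 3.2.1]{elmanto-khan} for the general case.
\end{itemize}

\section{Algebraic cobordism of compact spectra}
We first give a criterion for tameness.
It is stated for families, which will yield uniform bounds.

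\begin{proposition}
\label{criterion}
Let $\EE_\alpha\in\SH(k_\alpha)[1/e_\alpha]$ be a family of motivic spectra over fields $k_\alpha$ of
exponential characteristic $e_\alpha$. Put
\[
M_c=\bigoplus_\alpha\MGL_{[c]}\EE_\alpha,\qquad H_c=\bigoplus_\alpha\MZ_{[c]}\EE_\alpha .
\]
Suppose that $M_c=0$ for $c\ll0$, that each $M_c$ is bounded below, and that each $H_c$ is bounded.
Then each $M_c$ is tame.
\end{proposition}
\begin{proof}
The module $\MGL/a_i$ has a bottom cell and a top cell, the latter in Chow degree one.
Filter $(\MGL\wedge\EE_\alpha)/(a_1,a_2,\ldots)$ by the number of top cells.
The first page of the resulting spectral sequence is the Koszul complex of $\MGL_{**}\EE_\alpha$ on
$a_1,a_2,\ldots$.
Summing over $\alpha$ and using (M2), we get a spectral sequence of graded groups
\begin{equation}
\label{koszul}
E^2_{s,c}=T_s(M_c)\Longrightarrow H_{s+c},
\qquad d^r\colon E^r_{s,c}\longrightarrow E^r_{s-r,c+r-1}.
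\end{equation}
It converges strongly, since the filtration is exhaustive and begins at $s=0$.

We argue by induction on $c$, starting in the range where $M_c=0$.
Assume $M_{c'}$ is tame for all $c'<c$, and let $s$ be $0$ or $1$.
For $r\geq2$ no differential leaves $E^r_{s,c}$.
The differentials which enter it come from subquotients of the groups $T_{s+r}(M_{c-r+1})$.
Only finitely many of these groups are nonzero, and each is bounded by Lemma \ref{tametor}.
The limit term $E^\infty_{s,c}$ is a subquotient of $H_{s+c}$, so it is bounded as well.

It follows that $T_0(M_c)$ and $T_1(M_c)$ are bounded.
By (M1), $M_c$ is a comodule, and Theorem \ref{algebra} shows that it is tame.
\end{proof}

\begin{theorem}
\label{motivic}
If $\EE$ is a compact object of $\SH(k)_\Lambda$, then for every $c$ the comodule $\MGL_{[c]}\EE$ is
tame and the group $\MZ_{[c]}\EE$ is bounded.
Moreover, $\MGL_{[c]}\EE=0$ for $c\ll0$.
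\end{theorem}
\begin{proof}
The spectra which satisfy the three hypotheses of Proposition \ref{criterion} form a thick
subcategory, closed under bigraded suspension.
By (M4), duality is an anti-equivalence of the category of compact objects.
It therefore suffices to check the hypotheses when $\EE$ is the dual of a smooth variety $X$, of
dimension $d$ say.
In this case
\[
\MGL_{2i+c,i}\EE=\MGL^{-2i-c,-i}(X)\otimes\Lambda,
\]
and likewise for $\MZ$.
By (M3), both groups vanish if $c<0$ or $i<-c-d$, and the group for $\MZ$ also vanishes if $i>0$.
\end{proof}

\begin{corollary}
\label{uniform}
For all $c,d\geq0$ there is an integer $N$ with the following property.
Let $X$ be smooth of dimension at most $d$ over any field, and let $M=\MGL^{2*-c,*}(X)[1/e]$. Then:
\begin{itemize}
\item[(i)] every finitely generated $\LL$-submodule of $M$ is finitely presented;
\item[(ii)] the projective dimension of $M$ over $\LL$ is at most $N$;
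\item[(iii)] for every $i$, the $a_i$-power torsion of $M$ is killed by $a_i^N$.
\end{itemize}
\end{corollary}
\begin{proof}
We first check that any tame comodule has these properties for some $N$.
By Lemma \ref{level} it is extended from a ring $\Z[a_1,\ldots,a_r]$, and each finitely generated
submodule is extended from a possibly larger ring of this form.
These rings are noetherian of finite global dimension, which gives (i) and (ii).
On each layer $a_i$ is either injective or zero, so (iii) holds when $N$ is at least the number of
layers.

The three properties pass to direct summands.
The vanishing ranges in the proof of Theorem \ref{motivic} depend only on $c$ and $d$.
So by Proposition \ref{criterion} the direct sum of any sequence of modules $M$ as in the statement
is tame.
Hence no such sequence can require unbounded values of $N$.
\end{proof}

\section{Morava $K$-theory and type}
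From now on $p\neq e$ is a prime and $\EE$ is a compact object of $\SH(k)_{(p)}$.
For $n\geq1$ the algebraic Morava $K$-theory is the $\MGL$-module
\[
\K(n)=v_n^{-1}\mathsf{k}(n),\qquad \mathsf{k}(n)=\MGL/(p,\ a_i: i\neq p^n-1).
\]
No multiplication on $\K(n)$ will be needed.
We regard $\F_p[v_n^{\pm1}]$ as an $\LL$-algebra by sending all other generators to zero.

The comodule $M_c=\MGL_{[c]}(\EE/p)$ is tame by Theorem \ref{motivic}, and it is killed by $p^2$.
A layer $A\otimes\LL$ with $p^2A=0$ is an extension of two layers of the form $V\otimes\LL/I_1$.
So we may fix a finite filtration of each $M_c$ whose layers are shifts of $V\otimes\LL/I_j$ with
$V\neq0$ and $j\geq1$.
We call $j$ the \emph{height} of the layer.

\begin{theorem}
\label{type}
For $n\geq1$ and $m\in\Z$ the following are equivalent.
\begin{itemize}
\item[(i)] $\K(n)_{[c]}\EE=0$ for all $c\leq m$.
\item[(ii)] For all $c\leq m$, every layer of $\MGL_{[c]}(\EE/p)$ has height greater than $n$.
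\item[(iii)] $\K(j)_{[c]}\EE=0$ for all $c\leq m$ and all $1\leq j\leq n$.
\end{itemize}
\end{theorem}
\begin{proof}
Put $\NN=v_n^{-1}(\MGL\wedge\EE/p)$.
Then $\pi_{[c]}\NN=v_n^{-1}M_c$ and
\[
\K(n)\wedge\EE=\NN/(a_i:i\neq p^n-1).
\]
Inverting $v_n$ kills exactly the layers of height greater than $n$.
So (ii) says that $\pi_{[c]}\NN=0$ for $c\leq m$, and this implies (i) by (Q1).
Condition (ii) for $n$ implies condition (ii) for every $j\leq n$.
Hence (ii) implies (iii), and (iii) trivially implies (i).

Suppose that (ii) fails.
Since $M_c=0$ for $c\ll0$, there is a least $c\leq m$ with $v_n^{-1}M_c\neq0$.
By (Q1),
\[
\K(n)_{[c]}\EE=M_c\otimes_\LL\F_p[v_n^{\pm1}].
\]
Among the layers of $M_c$ of height at most $n$, let $V\otimes\LL/I_j$ be the one nearest to the top
of the filtration.
The layers above it vanish when $v_n$ is inverted.
So $v_n^{-1}M_c$ surjects onto $V\otimes v_n^{-1}\LL/I_j$, up to a shift.
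As $j\leq n$, it follows that $\K(n)_{[c]}\EE$ surjects onto $V\otimes\F_p[v_n^{\pm1}]\neq0$.
Thus (i) fails.
\end{proof}

\begin{corollary}
\label{acyclic}
Let $n\geq1$.
\begin{itemize}
\item[(i)] If $\K(n+1)_{**}\EE=0$, then $\K(n)_{**}\EE=0$.
\item[(ii)] If $\K(n+1)\wedge\EE=0$, then $\K(n)\wedge\EE=0$.
\item[(iii)] We have $\MZ/p\wedge\EE=0$ if and only if $\K(j)\wedge\EE=0$ for all $j\geq1$.
\end{itemize}
\end{corollary}
\begin{proof}
Part (i) follows from the theorem by letting $m$ vary.
By (M4), an object of $\SH(k)_{(p)}$ vanishes if and only if its smash product with the dual $X^\vee$
of every smooth variety has trivial bigraded homotopy groups.
So (ii) follows by applying (i) to the compact objects $\EE\wedge X^\vee$.

For the same reason it suffices to prove (iii) for homology groups.
By the theorem, $\K(j)_{**}\EE$ vanishes for all $j$ if and only if all $M_c$ vanish.
In that case $(\MZ/p)_{**}\EE=0$ by (M2) and (Q1).
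Otherwise let $c$ be least with $M_c\neq0$.
Then $(\MZ/p)_{[c]}\EE=T_0(M_c)$, which is nonzero because $M_c$ is bounded below.
\end{proof}

Thus every compact object with nonzero mod $p$ motive has a \emph{type}.
This is the unique $t\geq1$ such that, for $j\geq1$, we have $\K(j)\wedge\EE=0$ exactly when $j<t$.
Equivalently, the $\K(n)$-acyclic compact objects form a descending chain of thick tensor ideals,
whose intersection consists of the objects with trivial mod $p$ motive.

\begin{corollary}
Suppose a map of smooth $k$-varieties induces an isomorphism on $\K(n)^{**}$ for some $n\geq1$.
Then it induces isomorphisms on $\K(j)^{**}$ for $1\leq j\leq n$, and on algebraic $K$-theory with
$\Z/p$-coefficients.
\end{corollary}
\begin{proof}
Apply Theorem \ref{type} to the dual $\EE$ of the cofiber of the map.
This gives the first claim, and shows that every layer of every $M_c$ is killed by $I_2$.
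The motivic Conner--Floyd isomorphism \cite[Theorem 1.2]{SO} reads
\[
\KGL_{**}(\EE/p)\cong\MGL_{**}(\EE/p)\otimes_\LL\Z[\beta^{\pm1}].
\]
The multiplicative formal group law has height one, so $I_2$ generates the unit ideal in
$\Z[\beta^{\pm1}]$.
Hence the tensor product vanishes.
\end{proof}

\begin{remark}
\begin{itemize}
\item[(i)] Corollary \ref{acyclic} has no analog for compact $\MGL$-modules, which need not carry a
coaction.
Let $\NN=\MGL/(p,x)$ with $x=v_2^{p^3-1}-v_3^{p^2-1}$.
On $\K(2)$ the element $x$ is a unit plus a nilpotent, so $\K(2)\wedge_\MGL\NN=0$.
But $\pi_{[0]}(\K(1)\wedge_\MGL\NN)=\F_p[v_1^{\pm1}]$ by (Q1).
\item[(ii)] A layer $A\otimes\LL$ of $\MGL_{[c]}\EE$ with $A$ a rational vector space disappears
modulo $p$.
This is why the argument gives no information at height zero.
\end{itemize}
\end{remark}

\section{The rank inequality}
In this section we assume that $p$ is odd, or that $p=2$ and every element of $k$ is a square.
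Put $\RR=\MGL_{(p)}$ and $\PP_n=\RR/(v_0,\ldots,v_{n-1})$.
We first show that $\PP_n$-homology is a direct summand of $\MGL$-homology.
For odd $p$ the next lemma is the standard argument with the symmetric square.

\begin{lemma}
\label{null}
For $0\leq j<n$, multiplication by $v_j$ on the $\RR$-module $\PP_n$ is null.
\end{lemma}
\begin{proof}
Let $d=\deg v_j$ and $\mathsf{C}=\RR/v_j$.

Suppose $p$ is odd, and let $\mathsf{T}=\Sigma^{2d+1,d}\RR$ be the top cell of $\mathsf{C}$.
The module $\mathsf{C}\wedge_\RR\mathsf{C}$ has a $\Sigma_2$-equivariant filtration with quotients
$\RR$, $\mathsf{T}\oplus\mathsf{T}$ and $\mathsf{T}\wedge_\RR\mathsf{T}$.
The transposition acts trivially on the first and exchanges the summands of the second.
Since $\RR$ is oriented, it acts by $-1$ on the third.
As $2$ is invertible, the composite
\[
\mathsf{C}=\mathsf{C}\wedge_\RR\RR\longrightarrow\mathsf{C}\wedge_\RR\mathsf{C}
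\longrightarrow(\mathsf{C}\wedge_\RR\mathsf{C})_{h\Sigma_2}
\]
is an isomorphism on filtration quotients, hence an isomorphism.
So the map $\mathsf{C}\to\mathsf{C}/v_j$ is split injective.
Therefore $v_j$ is null on $\mathsf{C}$, and hence on $\PP_n$.

Suppose $p=2$.
Consider (\ref{koszul}) for the $2$-local sphere.
Since $\pi_{[0]}\RR=\LL_{(2)}$ is flat over $\LL$, it gives
\[
T_0(\pi_{[1]}\RR)\cong\pi_{[1]}\MZ_{(2)}=k^\times\otimes\Z_{(2)},
\]
concentrated in a single degree.
Hence $\pi_{[1]}\RR$ is a quotient of a shift of $k^\times\otimes\LL_{(2)}$, and it is $2$-divisible.
Since $v_j$ is injective on $\pi_{[0]}\RR$, the group $\pi_{[1]}\mathsf{C}$ is $2$-divisible by
(\ref{cone}).

The map $v_j\colon\Sigma^{2d,d}\mathsf{C}\to\mathsf{C}$ is null on the bottom cell.
So it factors through the top cell, by way of an element of $\pi_{[1]}\mathsf{C}$.
It is therefore divisible by $4$.
The same then holds for multiplication by $v_j$ on $\PP_n$.
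But $4$ is null on $\RR/2$, and hence on $\PP_n$.
\end{proof}

\begin{lemma}
\label{retract}
For $n\geq1$ there is a compact object $\YY$ of $\SH(k)_{(p)}$ such that the $\RR$-module $\PP_n$ is
a retract of $\RR\wedge\YY$.
\end{lemma}
\begin{proof}
Let $\mathsf{A}=\RR\wedge\RR$, with units $\eta_L$ and $\eta_R$.
We claim that for every $j\geq0$ there is an isomorphism of $\mathsf{A}$-modules
\begin{equation}
\label{units}
\mathsf{A}/(\eta_Lv_0,\ldots,\eta_Lv_{j-1})\cong\mathsf{A}/(\eta_Rv_0,\ldots,\eta_Rv_{j-1}).
\end{equation}
This is trivial for $j=0$. Assume it for $j$.
The left side is the base change of $\PP_j$ along $\eta_L$, so Lemma \ref{null} shows that
$\eta_Lv_0,\ldots,\eta_Lv_{j-1}$ are null on it.
By (L1) and (M1), the difference $\eta_Rv_j-\eta_Lv_j$ lies in the ideal generated by these elements.
So $\eta_Lv_j$ and $\eta_Rv_j$ induce homotopic maps on the module (\ref{units}).
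Passing to cofibers proves the claim for $j+1$.

Take $j=n$ and regard both sides as $\RR$-modules through $\eta_L$.
The left side has $\PP_n$ as a retract, because the multiplication of $\RR$ splits $\eta_L$.
The right side is the free $\RR$-module $\RR\wedge\PP_n$ on the underlying spectrum of $\PP_n$.
Write this spectrum as a filtered colimit of compact objects $\YY_\alpha$ of $\SH(k)_{(p)}$.
Since $\PP_n$ is compact as an $\RR$-module, the split injection $\PP_n\to\RR\wedge\PP_n$ factors
through some $\RR\wedge\YY_\alpha$.
\end{proof}

By Lemma \ref{null}, $\K(n)_{[c]}\EE$ is a graded module over $\F_p[v_n^{\pm1}]$, and hence free.
Let $d_n^c(\EE)$ be its rank.
As in Ravenel's proof, we compare two consecutive heights over the ring
$\F_p[v_n,v_{n+1}^{\pm1}]$.
Tameness takes the place of finite generation.

\begin{theorem}
\label{rank}
For all $c\in\Z$ and $n\geq1$ we have $d_n^c(\EE)\leq d_{n+1}^c(\EE)$.
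For fixed $c$ and all sufficiently large $n$,
\[
d_n^c(\EE)=\dim_{\F_p}(\MZ/p)_{[c]}\EE .
\]
\end{theorem}
\begin{proof}
Put $G=\pi_{[c]}(\PP_n\wedge\EE)$.
By Lemma \ref{retract}, the $\LL$-module $G$ is a direct summand of $\MGL_{[c]}(\YY\wedge\EE)$.
By Lemma \ref{null} it is killed by $I_n$.
So it is also a direct summand of the comodule
\[
M=\MGL_{[c]}(\YY\wedge\EE)\otimes_\LL\LL/I_n .
\]
This comodule is boundedly presented by Theorem \ref{motivic} and Lemma \ref{sequence}(i), and so it
is tame by Theorem \ref{algebra}.
Its layers are killed by $I_n$, so they are shifts of $V\otimes\LL/I_j$ with $j\geq n$.

\emph{Step 1: the Morava $K$-groups in terms of $G$.}
For $m\geq n$ let $J_m$ be the sequence of all generators $a_i$ other than $v_1,\ldots,v_m$.
It is regular on $v_m^{-1}\LL/I_j$ for every $j\geq1$.
Hence it is regular on $v_m^{-1}M$ and on $v_m^{-1}G$, and this holds for every $c$.
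Since $\K(n)=v_n^{-1}\PP_n/J_n$, (Q2) gives
\begin{equation}
\label{lower}
\K(n)_{[c]}\EE=G\otimes_\LL\F_p[v_n^{\pm1}].
\end{equation}
In the same way, $\pi_{[c]}$ of $v_{n+1}^{-1}(\PP_n\wedge\EE)/J_{n+1}$ is
$G\otimes_\LL\F_p[v_n,v_{n+1}^{\pm1}]$.
The cofiber of $v_n$ on this module spectrum is $\K(n+1)\wedge\EE$.
So (\ref{cone}) gives an injection
\begin{equation}
\label{upper}
G\otimes_\LL\F_p[v_{n+1}^{\pm1}]\hookrightarrow\K(n+1)_{[c]}\EE .
\end{equation}

\emph{Step 2: the generic rank.}
Let $O$ be the principal ideal domain $\F_p[v_n]$.
Make it an ungraded $\LL$-algebra by sending $v_n$ to $v_n$, $v_{n+1}$ to $1$, and all other
generators to zero.
Put $G_O=G\otimes_\LL O$.

The module $v_n^{-1}M$ is free over the domain $B=v_n^{-1}\LL/I_n$, since each of its localized
layers is free or zero.
So $v_n^{-1}G$ is projective over $B$.
Projective modules over local rings are free \cite{kaplansky}, and therefore the fibers of
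$v_n^{-1}G$ at all primes of $B$ have the same dimension.
Two of these fibers are obtained from the maps $B\to\F_p(v_n)$ which kill $J_{n+1}$ and send
$v_{n+1}$ to $0$ and to $1$, respectively.
By (\ref{lower}) we conclude that
\begin{equation}
\label{generic}
d_n^c(\EE)=\dim_{\F_p(v_n)}\bigl(G_O\otimes_O\F_p(v_n)\bigr).
\end{equation}

\emph{Step 3: specialization.}
The sequence $J_{n+1}$ is regular on the layers of $v_{n+1}^{-1}M$, and $v_{n+1}-1$ is injective on
every graded module.
So $M\otimes_\LL O$ has a finite filtration in which each quotient is either free over $O$ or killed
by $v_n$.

Any $O$-module $Q$ with such a filtration admits a map to a free module whose kernel is torsion.
To see this by induction on the length, let $Q'\subseteq Q$ be the last step of the filtration and
let $\varphi\colon Q'\to F$ be such a map.
If $Q/Q'$ is free, then $Q\cong Q'\oplus Q/Q'$ and we use $\varphi\oplus\mathrm{id}$.
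If $v_nQ\subseteq Q'$, we use the map $x\mapsto\varphi(v_nx)$.

Restrict such a map for $M\otimes_\LL O$ to the summand $G_O$.
The image is a submodule of a free $O$-module, and hence is free.
Its rank is $d_n^c(\EE)$ by (\ref{generic}).
Since the image is a quotient of $G_O$, we obtain
\[
d_n^c(\EE)\leq\dim_{\F_p}G_O/v_nG_O .
\]
The right side is the rank of $G\otimes_\LL\F_p[v_{n+1}^{\pm1}]$, which is at most $d_{n+1}^c(\EE)$
by (\ref{upper}).
This proves the inequality.

\emph{Step 4: large heights.}
By Theorem \ref{motivic} there is an integer $b$ such that the groups $\MGL_{[c']}\EE$ with
$c'\leq c$ vanish in degrees less than $b$.
By (\ref{cone}) the same holds for $\mathsf{k}(n)_{[c']}\EE$, for every $n$.
The groups $(\MZ/p)_{[c]}\EE$ and $(\MZ/p)_{[c+1]}\EE$ are bounded, and $\MZ/p=\mathsf{k}(n)/v_n$.

Apply (\ref{cone}) to $\NN=\mathsf{k}(n)\wedge\EE$ and $x=v_n$ in Chow degrees $c$ and $c+1$.
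The second map in (\ref{cone}) lowers degrees by $p^n-1$, so in both cases it is zero for large $n$.
Then $v_n$ is injective on $\mathsf{k}(n)_{[c]}\EE$, with cokernel $(\MZ/p)_{[c]}\EE$.
A bounded below graded $\F_p[v_n]$-module on which $v_n$ is injective is free.
Inverting $v_n$ gives the asserted value of $d_n^c(\EE)$.
\end{proof}

Applied to the dual of a variety, the theorem takes the following form.

\begin{corollary}
Let $X$ be a smooth $k$-variety and $c\geq0$.
Under the assumption of this section, the rank of $\K(n)^{2*-c,*}(X)$ over $\F_p[v_n^{\pm1}]$ is
nondecreasing in $n\geq1$.
For large $n$ it equals the dimension of the sum of higher Chow groups
$\bigoplus_q\mathrm{CH}^q(X,c;\Z/p)$.
\end{corollary}

\end{document}
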